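\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sW}{\mathsf W}
\newcommand{\sP}{\mathsf P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[The first two droplets]{Fog drip without cluster expansions:\\ a short proof for the first two droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B20, 82B24; Secondary 60F10}
\keywords{Solid-on-solid model, condensation, Wulff shape, Ginibre inequality}

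\begin{abstract}
Ioffe and Shlosman showed that a solid-on-solid interface between two ideal phases answers a growing excess of particles by nucleating monolayers of macroscopic size. We give a short self-contained proof. The perturbative theory of the Wulff construction is replaced by Ginibre's inequality and one swapping argument, which treat any number of level lines at once.
\end{abstract}
\maketitle

\section{Introduction: Condensation on a flat interface}

A low temperature lattice gas absorbs a small excess of particles in its microscopic fluctuations. Past a threshold, a finite fraction of the excess condenses into one droplet \cite{DS,BCK}. At the threshold this droplet is much smaller than the container. It was predicted in \cite{BSS} that on a facet of a three-dimensional crystal the same mechanism produces a monolayer comparable in size to the facet. Ioffe and Shlosman \cite{IS1} established this, for the first two monolayers, in a model of an interface between two ideal phases.

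Their argument imports the theory of \cite{DKS} and its sequels: cluster expansions, skeletons, limit theorems in the phase of small contours, and regularity of the Wulff shape. One difficulty is that the expansion makes a level line interact with the walls and with other level lines, and this interaction might lower its surface tension. The later paper \cite{IS2}, which treats any number of monolayers, relies for this on \cite{DKS} and on the non-pinning theorem of \cite{IST}.

The purpose of this paper is to prove the theorem of \cite{IS1} without these tools. The only result from statistical mechanics that we quote is Ginibre's inequality \cite{G}. We also use Hoeffding's inequality, the local limit theorem for Bernoulli sums, and textbook facts about plane convex sets. The printed statement in \cite{IS1} needs three corrections, explained in Remark~\ref{rem:corr}.

Several of the ideas have a history. Duality and correlation inequalities were brought to the Ising Wulff construction by Pfister \cite{P} and Pfister and Velenik \cite{PV}; our use of Lemma~\ref{lem:gin} is modelled on their treatment of random lines. For the duality of height functions and spin models see \cite{EL}. The swap in Lemma~\ref{lem:swap} is Sheffield's \cite[Chapter 8]{Sh}, and its outcome resembles Newman's Gaussian inequality \cite{N}. The closest precedents for that lemma are the FKG bound for parallel steps of Caputo, Martinelli and Toninelli \cite{CMT}, and the work of Durand and Lammers \cite[Section 4]{DL}, who combine such a bound with Ginibre's inequality for the height function of the XY model. Here the steps may run in arbitrary directions. Passing through $L^1$ is in the spirit of \cite{BIV}. The solution of the variational problem is known \cite{SchS,BCK,IS2}, and we include a short derivation. What is new is the way these pieces are combined in Section~\ref{sec:proof}.

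\section{Informal description of the result and of the proof}

The system has linear size of order $N$ and holds $\delta N^2$ extra particles. They can stay in the bulk, at a quadratic cost, or settle in monolayers, at a cost proportional to the perimeter. Both costs are of order $N$, and their competition gives the following regimes.

\textbf{0.} For $\delta<\delta^1$ the interface is flat, up to defects of logarithmic size.

\textbf{I.} For $\delta^1<\delta<\delta^2$ it carries one monolayer. This is born with macroscopic size and with the Wulff shape. Once it reaches the walls it becomes a Wulff plaquette, that is, a square with rounded corners.

\textbf{II.} Just above $\delta^2$ a second monolayer, of Wulff shape, sits on the plaquette.

For the proof we view the level lines as an integer flow. We cut the plane into blocks of side $N^{2/3}$ and record only where the large part of the flow passes from block to block. There are $e^{o(N)}$ possible records. Ginibre's inequality bounds the probability of a record by a product over blocks, and it removes the walls. Swapping bounds each factor by the surface tension of a few straight segments. This locates the interface in $L^1$. One Peierls estimate then gives all the statements about individual contours.

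\section{The model}

Let $\Lambda_N=\{0,\dots,RN-1\}^2$, with $RN$ an integer, and $B_N=\Lambda_N\times\{-N+\frac12,\dots,N-\frac12\}$.\footnote{We use $2N$ layers, so that $|B_N|=2R^2N^3$, the value with which \cite{IS1} computes.} An interface $\Gamma$ is a function $h:\Lambda_N\to\{-N,\dots,N\}$ that vanishes on $\partial\Lambda_N$. Its probability is proportional to
\[
q^{\sum_{u\sim v}|h_u-h_v|},\qquad q=e^{-\beta}.
\]
Given $\Gamma$, the sites of $B_N$ are occupied independently, with probability $p^s$ below $\Gamma$ and $p^v$ above it, where $0<p^v<p^s<1$. Let $\Sigma$ be the number of particles, and put
\[
p=p^s-p^v,\qquad D=p^s(1-p^s)+p^v(1-p^v),\qquad a_0=(p^s+p^v)R^2 .
\]
For $\delta\ge0$ we study
\[
\mathbb P_\delta=\mathbb P(\,\cdot\mid\Sigma=\Sigma_\delta),\qquad \Sigma_\delta=\lfloor a_0N^3+\delta N^2\rfloor .
\]
Throughout, $\beta\ge20$. All parameters are fixed as $N\to\infty$, and constants may depend on them.

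We draw the interior sites of $\Lambda_N$ as the unit cells of the square $\ell\sQ$, where $\sQ=[-1,1]^2$ and $2\ell=RN-2$. We set $h=0$ outside this square and write $\alpha=\int h$. From now on $\Z^2$ is the lattice of cell corners, and $E_N$ is the set of its edges in $\ell\sQ$.

Let $H_k$ be the union of the closed cells on which $h>k$. As in \cite{IS1}, a \emph{contour} is a connected component $\gamma$ of some $\partial H_k$. We call $k$ its level and orient it with $H_k$ on the left. It is \emph{long} if its length $|\gamma|$ exceeds $\log N$, and \emph{short} otherwise. We write $\operatorname{Int}\gamma$ for the complement of the unbounded component of $\mathbb R^2\setminus\gamma$.

\section{The volume order limit theorem}

\begin{lem}\label{lem:llt}
Let $\Psi(\alpha)=(\delta N^2-p\alpha)^2/(2DR^2N^3)$. For fixed $A$, uniformly over interfaces with $|\alpha|\le AN^2$,
\[
\mathbb P(\Sigma=\Sigma_\delta\mid\Gamma)\asymp N^{-3/2}e^{-\Psi(\alpha)} .
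\]
\end{lem}

\begin{proof}
Given $\Gamma$, the variable $\Sigma$ has mean $a_0N^3+p\alpha$ and variance $V=DR^2N^3+O(N^2)$. Let $x=O(N^2)$ be $\Sigma_\delta$ minus this mean, and tilt the law by $e^{s\Sigma}$ with $s=x/V=O(1/N)$. By Taylor's formula, the original probability of $\Sigma_\delta$ is the tilted one multiplied by
\[
\exp\{-x^2/(2V)+O(N^3|s|^3)\}=e^{-\Psi(\alpha)+O(1)} .
\]
The tilted mean is $\Sigma_\delta+O(N)$ and the tilted variance is of order $N^3$. By the local limit theorem for sums of independent Bernoulli variables, the tilted probability is of order $N^{-3/2}$.
\end{proof}

\section{Surface weights}

A \emph{flow} $n$ on a finite edge set $E$ is an antisymmetric integer function on the oriented edges of $E$. Its size is $|n|=\sum_{e\in E}|n(e)|$, and $\partial n(x)$ is its net outflow at $x$. It is \emph{closed} if $\partial n=0$. Its \emph{clusters} are its restrictions to the connected components of its support. Put
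\[
Z_E(m)=\sum_{\partial n=m}q^{|n|},\qquad Z_E=Z_E(0),\qquad G_E(m)=Z_E(m)/Z_E .
\]
We write $G_E(x,y)=G_E(\one_x-\one_y)$ and $|m|=\sum_x|m(x)|$.

The rule $n(e)=h(\text{left of }e)-h(\text{right of }e)$ identifies unbounded integer height functions on $\ell\sQ$ with closed flows on $E_N$. The weight of $h$ becomes $q^{|n|}$, and $n$ is the sum of the contours of $h$, without cancellations.

More generally, a \emph{cycle} $\cC$ is a finite sum of oriented segments with zero boundary. We write $h_\cC$ for its winding number and $\alpha(\cC)=\int h_\cC$. Counting crossings along transversal lines shows that
\begin{equation}\label{strip}
\|h_\cC\|_1\le b\cdot\operatorname{length}(\cC)\quad\text{if $\cC$ lies in a strip of width $b$.}
\end{equation}
If $\gamma$ is a component of the boundary of a union of cells, then $h_\gamma$ takes one value on the left of $\gamma$ and one on the right. Hence $|h_\gamma|\le1$.

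\smallskip
\noindent\emph{Ginibre's inequality} \cite{G} is the following statement. Let finitely many angles have density proportional to $\exp\sum_mJ_m\cos(m\cdot\theta)$, where $m$ runs over integer vectors and the $J_m\ge0$ are summable. Then any two functions of the form $\cos(m\cdot\theta)$ have non-negative covariance.

\begin{lem}\label{lem:gin}
Let $F\subset E\subset E'$. Then
\begin{enumerate}
\item[(a)] $G_E(m)\le G_{E'}(m)$;
\item[(b)] $Z_{E'\setminus F}/Z_{E'}\le Z_{E\setminus F}/Z_E$;
\item[(c)] $G_E(x,z)\ge G_E(x,y)\,G_E(y,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let
\[
\chi(\theta)=\sum_{k\in\Z}q^{|k|}e^{ik\theta}=\frac{1-q^2}{1+q^2-2q\cos\theta}=(1-q^2)\exp\sum_{k\ge1}\frac{2q^k}{k}\cos k\theta ,
\]
and $\chi_E=\prod_{uv\in E}\chi(\theta_u-\theta_v)$. Integration against Haar measure gives $Z_E(m)=\int\cos(m\cdot\theta)\chi_E$. So $G_E(m)=\langle\cos(m\cdot\theta)\rangle_E$, where $\langle\cdot\rangle_E$ has density $\chi_E/Z_E$, and Ginibre's inequality applies to this density.

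Each $\chi_F$ is a non-negative combination of cosines. For any such combination $\phi$,
\[
\langle\phi\rangle_{E'}=\langle\phi\,\chi_{E'\setminus E}\rangle_E\big/\langle\chi_{E'\setminus E}\rangle_E\ \ge\ \langle\phi\rangle_E .
\]
This gives (a). It also gives (b), because $Z_E/Z_{E\setminus F}=\langle\chi_F\rangle_{E\setminus F}$.

For (c), rotate all angles so that $\theta_y=0$. Then
\[
G_E(x,z)=\langle\cos\theta_x\cos\theta_z\rangle_E+\langle\sin\theta_x\sin\theta_z\rangle_E .
\]
The first term is at least $G_E(x,y)G_E(y,z)$ by Ginibre's inequality. The second is non-negative. Indeed, $\chi(\theta_u-\theta_v)$ is a power series with positive coefficients in $\cos\theta_u\cos\theta_v+\sin\theta_u\sin\theta_v$, and $\int\cos^i\theta\sin^j\theta\,d\theta\ge0$ for all $i,j$.
\end{proof}

\begin{lem}\label{lem:swap}
Let $B$ be the edge set of a lattice square. Let $m$ be supported on its boundary, with sum zero and $|m|\ge4$. Then $m=m_1+m_2$, where $m_1,m_2$ are non-zero and have sum zero, $|m|=|m_1|+|m_2|$, and
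\[
G_B(m)\le2^{|m|}G_B(m_1)G_B(m_2).
\]
\end{lem}

\begin{proof}
Cut the exterior of the square by disjoint rays from the points of the support of $m$, and call the pieces \emph{outer cells}. Two cells are adjacent if they share an edge of $B$. Flows with $\partial n=m$ correspond to height functions with prescribed values $g$ on the outer cells. The jumps of $g$ are given by $m$, and we may add any integer to $g$. Write $Z(g)=Z_B(m)$, and note that $Z(-g)=Z(g)$.

Since $q^k=(1-q)\sum_{r\ge k}q^r$, the product $Z(g)Z(0)$ is the total weight of the following triples $(h,h',r)$. The functions $h$ and $h'$ have boundary values $g$ and $0$. For each pair $e=uv$ of adjacent cells, $r_e$ is an integer with
\begin{equation}\label{cap}
|h_u-h_v|+|h'_u-h'_v|\le r_e .
\end{equation}
The weight of a triple is $\prod_e(1-q)q^{r_e}$.

Call $e$ a \emph{bond} if $|h_u-h'_v|+|h'_u-h_v|>r_e$. Matching two pairs of numbers in increasing order minimizes the sum of the distances. Hence $h-h'$ has the same strict sign at both ends of a bond. Exchanging $h$ and $h'$ on a union of bond-connected components preserves \eqref{cap}, the weight, and the set of bonds.

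Say that a set $J$ of outer cells is \emph{isolated} if no path of bonds joins it to another outer cell. On the triples in which $J$ is isolated, the exchange on the components meeting $J$ is injective. Therefore
\begin{equation}\label{iso}
\text{weight}(J\text{ is isolated})\le Z(g\one_J)\,Z(g\one_{J^c}).
\end{equation}

If $\max g-\min g\ge2$, normalize $g$ so that it takes both signs. Then $J=\{g>0\}$ is always isolated, and \eqref{iso} is the claim.

Otherwise we may assume that $g$ alternates between $1$ and $0$ on $|m|$ outer cells. Take consecutive ones $u_1,\dots,u_4$, with values $1,0,1,0$. If no path of bonds joins $u_1$ to $u_3$, then some non-empty proper subset of $\{g=1\}$ is isolated. If there is such a path, it lies in $\{h>h'\}$. By planarity, no path in $\{h\le h'\}$ then joins $u_2$ to $u_4$. In that case consider the triple $(1-h,-h',r)$, with boundary values $1-g$ and $0$. Its bond paths from $u_2$ lie in $\{h\le h'\}$, so in this triple some non-empty proper subset of $\{g=0\}$ is isolated.

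Now sum \eqref{iso}, for $g$ and for $1-g$, over these subsets. There are at most $2\cdot2^{|m|/2}\le2^{|m|}$ of them, and each gives a splitting of $m$ of the required kind.
\end{proof}

\section{Estimates in the contour ensemble}

Let $\PP(n)=q^{|n|}/Z_{E_N}$ on closed flows on $E_N$, with no bound on the heights. A cluster is \emph{big} if its size exceeds $\log N$, and \emph{small} otherwise. Let $\tilde n$ be the sum of the big clusters of $n$, and let $\tilde h=h_{\tilde n}$.

\begin{lem}\label{lem:apriori}
{\rm(a)} $\mathbf E\,e^{|\tilde n|}\to1$. In particular, $\PP(\tilde n=0)\to1$.

{\rm(b)} Let $\eta$ be a sum of small clusters of $n$, selected by a rule that depends only on the numbers $|n(e)|$. Then $\PP(|\alpha(\eta)|>N^{7/4})\le e^{-N^{5/4}}$ for large $N$.
\end{lem}

\begin{proof}
A connected closed flow of size $k$ is traced by a closed walk of $k$ steps. So there are at most $R^2N^24^k$ of them. Subtracting given flows $\lambda_1,\dots,\lambda_j$ shows that they are all clusters with probability at most $\prod q^{|\lambda_i|}$. Hence, with $\lambda$ running over the possible big clusters,
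\[
\mathbf E\,e^{|\tilde n|}\le\prod_\lambda\big(1+(eq)^{|\lambda|}\big)\le\exp\Big\{R^2N^2\sum_{k>\log N}(4eq)^k\Big\}\to1 .
\]
Reversing clusters independently preserves $\PP$. There are at most $R^2N^2$ small clusters, and each has $|\alpha|\le\log^2N$. So (b) is Hoeffding's inequality.
\end{proof}

Define the tilted ensemble
\[
\nu(n)=\PP(n)\,e^{-\Psi(\alpha(n))}/\cZ,\qquad\cZ=\mathbf E\,e^{-\Psi(\alpha)} .
\]
Lemma~\ref{lem:apriori} gives $\cZ\ge e^{-CN}$. It also lets us fix $K$ so large that
\begin{equation}\label{good}
\cG=\{|\tilde n|\le KN,\ |\alpha(n-\tilde n)|\le N^{7/4}\}\quad\text{satisfies}\quad\PP(\cG^c)\le e^{-N}\cZ .
\end{equation}
Thus $\nu(\cG)\to1$. On $\cG$ we have $\alpha=O(N^2)$, by \eqref{strip}.

Given $\rho\in(0,1)$, call a closed flow $\pi$ on $E_N$ \emph{removable} from $n$ if it has at most two clusters and
\[
|\pi|>\log N,\qquad|n-\pi|\le|n|-|\pi|/2,\qquad|\alpha(\pi)|\le\rho N\min(|\pi|,N).
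\]

\begin{lem}[Peierls estimate]\label{lem:peierls}
For $\rho$ small enough, with $\nu$-probability tending to one, no flow is removable.
\end{lem}

\begin{proof}
On the range $\alpha=O(N^2)$ the function $\Psi$ has Lipschitz constant $C/N$. Take $\rho\le1/C$. If $\pi$ has size $k$ and is removable from $n\in\cG$, then $\nu(n)\le(eq^{1/2})^k\nu(n-\pi)$. There are at most $R^4N^4k4^k$ candidates $\pi$ of size $k$. Since $4eq^{1/2}<e^{-7}$, the sum over $k>\log N$ tends to zero.
\end{proof}

Fix such a $\rho$. Suppose that $n\in\cG$ and nothing is removable. A long contour then has $\rho N\min(|\gamma|,N)<|\alpha(\gamma)|\le|\gamma|^2$. Consequently,
\begin{equation}\label{long}
|\alpha(\gamma)|>\rho^2N^2\quad\text{and}\quad\operatorname{diam}_\infty\gamma>\rho N\quad\text{for every long contour }\gamma .
\end{equation}
Long contours lie in big clusters, so there are at most $K/\rho$ of them. Moreover, no edge belongs to more than $\log N$ short contours, since the sum of $\lfloor\log N\rfloor+1$ of them would be removable. A short contour surrounding a cell uses one of the first $\lceil\log N\rceil$ vertical edges to the right of that cell. Hence $\max|h|=O(\log^2N)$.

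\begin{lem}\label{lem:transfer}
If $\nu(\mathcal A_N)\to0$, then $\mathbb P_\delta(\mathcal A_N)\to0$.
\end{lem}

\begin{proof}
Under $\mathbb P_\delta$ the interface has weight $\PP(n)\,\mathbb P(\Sigma=\Sigma_\delta\mid\Gamma)\,\one_{\max|h|\le N}$. We have just seen that $\nu(\cG,\ \max|h|\le N)\to1$. So by Lemma~\ref{lem:llt} the total weight is at least $cN^{-3/2}\cZ$. By the same lemma and \eqref{good}, the weight of $\mathcal A_N$ is at most $CN^{-3/2}\cZ\,\nu(\mathcal A_N)+e^{-N}\cZ$.
\end{proof}

\section{The surface tension and the optimal shapes}

\subsection{The surface tension}
Let $G(x)=\sup_EG_E(0,x)\in(0,1]$. By Lemma~\ref{lem:gin}, $G(x+y)\ge G(x)G(y)$. Therefore
\[
\tau(x)=-\lim_{k\to\infty}k^{-1}\log G(kx)
\]
exists, extends to a seminorm on $\mathbb R^2$ with the lattice symmetries, and satisfies $G\le e^{-\tau}$. Put $\tau_1=\tau(1,0)$.

A flow from $0$ to $x$ contains a path from $0$ to $x$, which we may subtract. Hence
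\[
G(x)e^{\xi\cdot x}\le\sum_{k\ge0}(2q\cosh\xi_1+2q\cosh\xi_2)^k .
\]
The series converges for $\xi=(\beta-1,\beta-1)$ and for $\xi=(\beta-\frac14,0)$. So $\tau(x)\ge(\beta-1)|x|_1$ and $\tau_1\ge\beta-\frac14$. In the other direction, a single edge gives $\tau_1\le\beta$. A single cell gives $G(1,1)\ge2q^2/\sum_{k\in\Z}q^{4|k|}$, whence $\tau(1,1)<2\beta-\frac12\le2\tau_1$.

Let $\sW$ be the Wulff shape, normalized to have support function $\tau/\tau_1$, and let $\omega$ be its area. The bounds above say that $(1-1/\beta)\sQ\subset\sW\subsetneq\sQ$, so
\begin{equation}\label{omega}
3.6<\omega<4 .
\end{equation}

We need two consequences of Section~5. First, given $\epsilon>0$ and a rational direction, choose a lattice vector $v$ in this direction and a finite $E_0$ with $G_{E_0}(0,v)\ge e^{-(1+\epsilon)\tau(v)}$. By Lemma~\ref{lem:gin}(a,c), there is a $b<\infty$ such that
\begin{equation}\label{tube}
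G_E(x,y)\ge e^{-(1+\epsilon)\tau(y-x)}
\end{equation}
whenever $y-x\in\mathbb Nv$ and $E$ contains all edges within distance $b$ of the segment $[x,y]$.

Second, let $\tau(m)$ be the minimum of $\sum\tau(y_i-x_i)$ over the representations $m=\sum(\one_{x_i}-\one_{y_i})$ with $|m|/2$ terms. If $B$ is a square and $m$ is supported on its boundary and has sum zero, then
\begin{equation}\label{pair}
G_B(m)\le2^{|m|^2}e^{-\tau(m)} .
\end{equation}
For $|m|\le2$ this follows from $G\le e^{-\tau}$. The induction step is Lemma~\ref{lem:swap}, together with $\tau(m)\le\tau(m_1)+\tau(m_2)$ and $|m|+|m_1|^2+|m_2|^2\le|m|^2$.

For $x,y$ on opposite sides of a rectangle, $G_E(x,y)$ is the ratio of the partition functions with and without a unit step in the boundary heights. By \eqref{tube} and $G\le e^{-\tau}$, the norm $\tau$ is thus the usual step free energy. In \cite{IS1} this quantity is written as a sum over open contours with cluster weights; see \cite[Section 2]{CKL} for the passage between the two forms. We do not use that expression.

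\subsection{One layer}
Let $\cW$ denote length in the norm $\tau/\tau_1$; for a convex set it denotes the perimeter. For $0\le r\le1$, the \emph{Wulff shapes} of radius $r$ are the translates of $r\sW$ that lie in $\sQ$. Their union is the \emph{Wulff plaquette} $\sP_r=r\sW+(1-r)\sQ$. We have
\[
|r\sW|=\omega r^2,\quad\cW(r\sW)=2\omega r,\qquad|\sP_r|=4-(4-\omega)r^2,\quad\cW(\sP_r)=8-2(4-\omega)r .
\]
Exactly one of these sets, up to translation, has a given area $b\in[0,4]$. Its perimeter is
\[
\psi(b)=2\sqrt{\omega b}\quad(b\le\omega),\qquad\psi(b)=8-2\sqrt{(4-\omega)(4-b)}\quad(b\ge\omega).
\]
In both cases $\psi'(b)=1/r$.

\begin{lem}\label{lem:iso}
A compact convex set $A\subset\sQ$ of area $b>0$ has $\cW(A)\ge2\sqrt{\omega b}$ and $\cW(A)\ge\psi(b)$. Equality in the second bound holds only for Wulff shapes and plaquettes.
\end{lem}

\begin{proof}
We follow the classical approach of Frobenius and Bonnesen to mixed areas. Let $l_1,l_2\le2$ be the widths of $A$ along the axes. Let $f$ be the support function of $A$ minus $r$ times that of $\sW$. The standard formula for mixed areas \cite{Sc} gives
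\[
\varphi(r):=b-r\cW(A)+\omega r^2=\tfrac12\int_0^{2\pi}(f^2-f'^2).
\]
Consider the part of this expression that comes from $[0,\pi/2]$, with the end values of $f$ given. By Wirtinger's inequality its unique maximizer is $f(0)\cos\theta+f(\pi/2)\sin\theta$, and the maximum is $f(0)f(\pi/2)$. Adding the four quarters, we get
\begin{equation}\label{bonn}
\varphi(r)\le(l_1-2r)(l_2-2r).
\end{equation}
If equality holds and $l_1=l_2\ge2r$, then $A$ is a translate of $r\sW+(l_1/2-r)\sQ$.

In particular $\varphi(l_i/2)\le0$. So $\varphi$ has a real root, which means $\cW(A)\ge2\sqrt{\omega b}$. In case of equality the root is double, so $l_1=l_2=2\sqrt{b/\omega}$, and $A$ is a Wulff shape. This settles $b\le\omega$.

The case $b=4$ is trivial, so let $b=|\sP_r|$ with $0<r<1$. The bound $\cW(A)\ge\psi(b)$ is equivalent to $\varphi(r)\le(2-2r)^2$. If $l_1>2r$, this follows from \eqref{bonn}, and equality forces $l_1=l_2=2$ and $A=\sP_r$. If $l_1\le2r$, then $r$ lies between $l_1/2$ and $\sqrt{b/\omega}$. The convex function $\varphi$ is non-positive at both points, so $\varphi(r)\le0$.
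\end{proof}

The least $\tau$-length of a loop enclosing unit area is therefore $w_\beta=2\tau_1\sqrt\omega$.

\subsection{Stacks}
Put $t=4\delta/(pR^2)$ and $\sigma=8D\tau_1/(p^2R)$. Then, for bounded $a$,
\begin{equation}\label{scale}
\Psi(a\ell^2)=\tau_1\ell\,\frac{(t-a)^2}{2\sigma}+O(1).
\end{equation}
For a finite or countable family of areas $b_i\in[0,4]$ with sum $a$, and for a cycle $\cC$ in $\sQ$, let
\[
\cF(b_0,b_1,\dots)=\sum_i\psi(b_i)+\frac{(t-a)^2}{2\sigma},\qquad\cF(\cC)=\cW(\cC)+\frac{(t-\alpha(\cC))^2}{2\sigma}.
\]
Let $\cF_*$ be the infimum over families.

Since $\psi$ is strictly concave on $[0,\omega]$, two entries in $(0,\omega)$ can be moved apart with a gain. So we may restrict to families with at most one such entry and boundedly many non-zero entries. Thus minimizers exist, and they form a compact set. Since $\psi'(4)=\infty$, no entry of a minimizer equals $4$. Differentiating, we see that its non-zero entries have a common radius $r\in(0,1]$, with
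\begin{equation}\label{stat}
t-a=\sigma/r .
\end{equation}
The corresponding sets form an \emph{optimal stack} $A_0\supset\dots\supset A_{j-1}$, with $j\ge0$ layers. Every layer is $\sP_r$, except that the top one may be a Wulff shape of radius $r$.

\begin{lem}\label{lem:trans}
Let $a_c=(4\sigma^2\omega)^{1/3}$ and $t_1=\frac32a_c$, and suppose that $a_c\le\omega$. There is a $t_2\in[t_1+\omega,t_1+4]$ such that every optimal stack is empty for $t<t_1$, has one layer for $t_1<t<t_2$, and has two layers for $t_2<t<t_1+2\omega$. In these ranges, a top layer of Wulff shape has area greater than $\frac23(t-a')$, where $a'$ is the total area of the other layers.
\end{lem}

\begin{proof}
A family of total area $a>0$ has $\sum\psi(b_i)\ge2\sqrt{\omega a}$. Hence
\[
\cF-\cF(\emptyset)\ge\frac a\sigma\Big(2\sigma\sqrt{\omega/a}+\frac a2-t\Big)\ge\frac a\sigma(t_1-t),
\]
with equality for the single layer of area $a_c$. So the empty family is the only minimizer for $t<t_1$, ties with $(a_c)$ at $t_1$, and is not a minimizer for $t>t_1$.

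Take a minimizer with $j\ge1$ layers and top area $b$. Adding a layer does not help, so $t-a\le t_1$. The family $(b)$ is a minimizer at the parameter $t'=t-a'$, so $t'\ge t_1$. Therefore
\[
t_1+(j-1)\omega\le t\le t_1+4j .
\]
Adding the optimality inequalities for two values of $t$ shows that the total area of minimizers is non-decreasing in $t$. An optimal stack has $j\ge2$ exactly when $a>4$, because $|\sP_r|+|r\sW|>4$. So we may take for $t_2$ the supremum of those $t$ at which some minimizer has $j\le1$.

In the stated ranges $t'>t_1$, since otherwise deleting the top layer would give a minimizer with fewer layers. Hence $b\ge a_c$. For a Wulff shape, \eqref{stat} now gives $t'-b=\sigma\sqrt{\omega/b}\le a_c/2<t'/3$.
\end{proof}

\begin{lem}\label{lem:stab}
Let $\cC_N$ be cycles in $\sQ$ with $\limsup\cF(\cC_N)\le\cF_*$. Along a subsequence, $h_{\cC_N}\to\sum_k\one_{A_k}$ in $L^1$ for some optimal stack $(A_k)$.
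\end{lem}

\begin{proof}
Subdivide $\cC_N$ at its self-intersections and decompose it into simple loops. This gives $h_{\cC_N}=\sum_{i\ge1}s_i\one_{T_i}$, with signs $s_i$ and simple polygons $T_i$ whose perimeters sum to at most $\cW(\cC_N)$. Order the polygons by decreasing perimeter and pad the list with points. Then $|T_i|\le C/i^2$.

By Blaschke's selection theorem we may assume, for each $i$, that $s_i$ is constant, $|T_i|\to b_i$, and the convex hull of $T_i$ converges to a set $A_i'$. Taking the hull does not increase $\cW$, and area and $\cW$ are continuous on convex sets. So
\[
\sum_i\cW(A_i')+\frac{(t-\sum s_ib_i)^2}{2\sigma}\le\cF_*,\qquad\cW(A_i')\ge\psi(|A_i'|)\ge\psi(b_i).
\]
Suppose $s_i=-1$ for some $b_i>0$. Drop the negative terms and shrink the others to total area $\max(\sum s_ib_i,0)$. This gives a family with $\cF<\cF_*$, which is absurd.

Hence $(b_i)$ is a minimizer and all the inequalities above are equalities. So $|A_i'|=b_i$, and by Lemma~\ref{lem:iso} the sets $A'_i$ of positive area form an optimal stack. Each $T_i$ lies in its hull and has the same limiting area, so $\one_{T_i}\to\one_{A_i'}$ in $L^1$. The bound $C/i^2$ lets us sum over $i$.
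\end{proof}

\section{Main result}

We say that $\Gamma$ is \emph{$\epsilon$-close} to a stack $(A_0,\dots,A_{j-1})$ if it has exactly $j$ long contours $\gamma_0,\dots,\gamma_{j-1}$, where $\gamma_k$ has level $k$, $\gamma_{k+1}\subset\operatorname{Int}\gamma_k$, and
\[
d_{\rm Hausdorff}(\gamma_k,\ell\,\partial A_k)\le\epsilon N,\qquad\big|\alpha(\gamma_k)-\ell^2|A_k|\big|\le\epsilon N^2 .
\]
All its other contours then have length at most $\log N$. Put
\[
S_{cr}=\sqrt[3]{D^2w_\beta^2/p^4}\;R^{4/3},\qquad
\delta^1=\tfrac32\sqrt[3]{D^2w_\beta^2/p}\;R^{4/3},\qquad
\delta_R=\tfrac38\,p\,\omega R^2 .
\]

\begin{thm}\label{thm:main}
Let $\beta\ge20$ and $\delta\ge0$, and let $\epsilon>0$ be small. With $\mathbb P_\delta$-probability tending to one, $\Gamma$ is $\epsilon$-close to an optimal stack.

Suppose that the Wulff shape of area $S_{cr}$ fits into the $R\times R$ square. Then there are $\delta^3>\delta^2>\delta^1$ for which the following hold, with probability tending to one.
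\begin{itemize}
\item If $\delta<\delta^1$, every contour has length at most $\log N$.
\item If $\delta^1<\delta<\delta^2$, there is exactly one long contour $\gamma_0$. It is close to a Wulff shape or to a Wulff plaquette, and in the first case
\begin{equation}\label{twothirds}
\alpha(\gamma_0)>\frac{2\delta}{3p}N^2 .
\end{equation}
\item If $\delta^2<\delta<\delta^3$, there are exactly two long contours, $\gamma_0$ and $\gamma_1\subset\operatorname{Int}\gamma_0$. The outer one is close to a plaquette. The inner one is close to a Wulff shape or plaquette of the same radius.
\end{itemize}
Suppose that the Wulff shape of area $S_{cr}$ even fits into the $\frac R2\times\frac R2$ square. Then $\delta^2<\delta_R<\delta^3$, and \eqref{twothirds} holds for all $\delta\in(\delta^1,\delta_R)\setminus\{\delta^2\}$. For $\delta^2<\delta<\delta_R$ the contour $\gamma_1$ is close to a Wulff shape, and
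\begin{equation}\label{second}
\alpha(\gamma_1)>\frac23\Big(\frac\delta pN^2-\alpha(\gamma_0)\Big).
\end{equation}
\end{thm}

\begin{rem}\label{rem:corr}
This is \cite[Theorem 8.1]{IS1}, with three corrections.

(i) In \cite{IS1} the cube roots in $\delta^1$ and $S_{cr}$ contain $p$ and $p^{-1}$, where we have $p^{-1}$ and $p^{-4}$. The functional minimized is the same. The discrepancy comes from a misplaced factor $\sqrt p$ in the change of variables that defines $\kappa$ there.

(ii) The bound \eqref{twothirds} is asserted there for $\gamma_1$ too. This cannot hold, because $|A_1|\le a/2<t/2$ by \eqref{stat}. Its correct counterpart is \eqref{second}: the new droplet takes more than two thirds of the excess left by the first layer.

(iii) The full conclusion needs some margin in the choice of $R$. If the critical droplet only just fits, then $a_c=\omega$. In that case the second layer is born as a plaquette. Also $t_2\ge\frac52\omega>6$, and \eqref{twothirds} fails for $6<t<t_2$, since one layer has area less than $4$. Both fitting conditions hold for all large $R$.
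\end{rem}

\section{Proof of the main result}\label{sec:proof}

By Lemma~\ref{lem:transfer} we may work with $\nu$. We bound its normalization from below, then locate $\tilde h$ in $L^1$, and finally identify the contours.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
$\cZ\ge\exp\{-\tau_1\ell\,\cF_*-o(N)\}$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$. Approximate an optimal stack by strictly nested convex polygons with rational vertices in the interior of $\sQ$. Do this so that the sum $\cC$ of their boundaries has $\cF(\cC)\le\cF_*+\epsilon$.

Shorten each side of $\ell\cC$ by $N^{1/2}$ at both ends. Then move its endpoints by $O(1)$ to obtain a lattice segment $[x_i,y_i]$ to which \eqref{tube} applies. Let $U_i$ be the set of vertices within distance $N^{1/4}$ of this segment. For large $N$ these tubes lie in $\ell\sQ$ and are far apart. Let $\pi$ be a fixed flow of size $O(N^{1/2})$ that joins the end of each segment to the start of the next.

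For a closed flow $n$, let $\eta$ be the sum of those clusters that have a vertex outside $\bigcup U_i$. Let $E_i=E_i(\eta)$ consist of the edges within $U_i$ that do not touch the support of $\eta$. Then
\[
\PP(\eta)=q^{|\eta|}\prod_iZ_{E_i}\big/Z_{E_N}.
\]
Call $\eta$ \emph{good} if all its clusters are small and $|\alpha(\eta)|\le N^{7/4}$. By Lemma~\ref{lem:apriori} this has probability at least $\frac12$.

For good $\eta$, the set $E_i$ contains all edges within distance $N^{1/4}/2$ of $[x_i,y_i]$. By \eqref{tube}, the flows $n_i$ on $E_i$ with $\partial n_i=\one_{x_i}-\one_{y_i}$ have total weight at least $Z_{E_i}e^{-(1+\epsilon)\tau(y_i-x_i)}\ge e^{-CN}$. Those with $|n_i|>N^{3/2}$ can be discarded, since $|E_i|=O(N^{5/4})$ and their weight is at most
\[
q^{N^{3/2}/2}\Big(\sum_{k\in\Z}q^{|k|/2}\Big)^{|E_i|}\le e^{-N^{3/2}} .
\]

Now form the closed flow $n'=\eta+\sum n_i+\pi$. It determines $\eta$ and the $n_i$, because $\eta$ consists of the clusters of $n'-\pi$ that leave $\bigcup U_i$. Its size is at most $|\eta|+\sum|n_i|+O(N^{1/2})$. Applying \eqref{strip} to the cycles $n_i-[x_i,y_i]$ gives $\alpha(n')=\ell^2\alpha(\cC)+O(N^{7/4})$. Summing over the $n_i$ and over good $\eta$, and using \eqref{scale}, we obtain
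\[
\cZ\ge\exp\{-(1+\epsilon)\tau_1\ell\,\cF(\cC)-o(N)\}.
\]
Let $\epsilon\to0$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $\epsilon>0$. With $\nu$-probability tending to one there is a cycle $\cC$ in $\sQ$ such that $\cF(\cC)\le\cF_*+\epsilon$ and $\|\tilde h-h_{\ell\cC}\|_1=O(N^{5/3})$.
\end{prop}

\begin{proof}
Let $M=\lceil N^{2/3}\rceil$. For $0\le s<M$, partition $\Z^2$ into the blocks $(s,s)+Mz+\{0,\dots,M-1\}^2$, $z\in\Z^2$. Call an edge a \emph{link} if it joins two blocks. Each edge is a link for exactly one $s$. So on $\cG$ there is an $s$ for which the restriction $f$ of $\tilde n$ to the links has $|f|\le KN^{1/3}$. The number of possible \emph{records} $(s,f)$ is $e^{O(N^{1/3}\log N)}$.

Fix a record. For a block $B$, let $m_B$ be the restriction of $-\partial f$ to $B$. It is supported on the boundary of $B$ and has sum zero, and $\sum_B|m_B|\le2|f|$. Add to $f$, in each block, the segments that realize $\tau(m_B)$. The result is a cycle $\ell\cC$ in $\ell\sQ$ that depends only on the record. Since $\tau_1\le\beta$,
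\begin{equation}\label{cost}
\tau_1\ell\,\cW(\cC)\le\beta|f|+\sum_B\tau(m_B).
\end{equation}
If $n\in\cG$ has this record, then $\tilde n-\ell\cC$ is a sum of cycles, one in each block, of total length $O(N)$. By \eqref{strip},
\begin{equation}\label{close}
\|\tilde h-h_{\ell\cC}\|_1=O(MN),\qquad\alpha(n)=\ell^2\alpha(\cC)+O(N^{7/4}).
\end{equation}

We now bound the probability that $\tilde n$ equals $f$ on the links. Let $V$ be the set of endpoints of the edges in the support of $f$. Let $E_B$ be the set of edges of $E_N$ within $B$. The clusters of $n$ that meet $V$ are big, so their sum has the form $f+\sum_B\lambda_B$. Here $\lambda_B$ is a flow on $E_B$ with $\partial\lambda_B=m_B$, all of whose clusters meet $V$.

Let $F_B$ be the set of edges of $E_B$ that touch $V$ or the support of $\lambda_B$, and let $F=\bigcup F_B$. The remaining clusters of $n$ form a closed flow on $E_N\setminus F$. Apply Lemma~\ref{lem:gin}(b) with $E'=E_N$ and $E=\bigcup E_B$, which is a union of disjoint graphs. We get
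\begin{align*}
\PP(\tilde n=f\text{ on the links})
&\le q^{|f|}\sum_{(\lambda_B)}\Big(\prod_Bq^{|\lambda_B|}\Big)\frac{Z_{E_N\setminus F}}{Z_{E_N}}\\
&\le q^{|f|}\prod_B\sum_{\lambda_B}q^{|\lambda_B|}\frac{Z_{E_B\setminus F_B}}{Z_{E_B}}
=q^{|f|}\prod_BG_{E_B}(m_B).
\end{align*}
The last equality holds because a flow on $E_B$ with boundary $m_B$ splits uniquely into its clusters that meet $V$ and a closed flow that avoids them and $V$.

By Lemma~\ref{lem:gin}(a) we may replace $E_B$ by the full block. Then \eqref{pair} and \eqref{cost} bound the probability by $2^{4|f|^2}e^{-\tau_1\ell\,\cW(\cC)}$, and $|f|^2=O(N^{2/3})$. Together with \eqref{close}, \eqref{scale} and Proposition~\ref{prop:lower}, this gives
\[
\nu(\cG,\ \tilde n=f\text{ on the links})\le\exp\{-\tau_1\ell\,(\cF(\cC)-\cF_*)+o(N)\},
\]
uniformly in the record. Sum over the records with $\cF(\cC)>\cF_*+\epsilon$.
\end{proof}

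\subsection{The contours}
Proposition~\ref{prop:upper} remains true with some $\epsilon_N\to0$ in place of $\epsilon$. Take any sequence of flows $n=n_N\in\cG$ that satisfy its conclusion and have no removable flow. It suffices to show that, along a subsequence, they are $o(1)$-close to an optimal stack.

By Lemma~\ref{lem:stab} we may assume that $\tilde h(\ell\,\cdot)\to\sum_{k<j}\one_{A_k}$ in $L^1$, for an optimal stack $(A_0,\dots,A_{j-1})$. Put $A_k=\mathbb R^2$ for $k<0$ and $A_k=\emptyset$ for $k\ge j$. Let $\tilde H_k=\{\tilde h>k\}$. Then
\begin{equation}\label{levels}
\sum_{k\in\Z}|\tilde H_k\,\triangle\,\ell A_k|=o(N^2).
\end{equation}
Small clusters do not touch big ones, and by \eqref{long} they cannot surround a long contour. So $h$ and $\tilde h$ have the same long contours, at the same levels.

\smallskip
\noindent\textsc{Step 1.} \emph{A long contour $\gamma$ of level $k$ lies within distance $o(N)$ of $\ell\,\partial A_k$. In particular, $0\le k<j$.}

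This is the density argument familiar from minimal surfaces. Fix $0<s<\rho/4$, and suppose that a vertex $z$ of $\gamma$ is at sup-distance greater than $sN$ from $\ell\,\partial A_k$. Let $\Delta_b$ be the square of side $2b$ centred at $z$. Let $X$ be $\tilde H_k$ if $z\notin\ell A_k$, and its complement otherwise. Then $X\cap\Delta_{sN}$ lies in $\ell\sQ$, and by \eqref{levels} its area is $o(N^2)$. So for some integer $b\in[sN/2,sN]$ only $o(N)$ cells of $X\cap\Delta_b$ touch $\partial\Delta_b$.

Let $\pi$ be the component of the boundary of $X\cap\Delta_b$ that passes through $z$, oriented like $\gamma$. By \eqref{long} the contour $\gamma$ leaves $\Delta_b$, so $|\pi|\ge b$. All but $o(N)$ edges of $\pi$ belong to $\partial\tilde H_k$, and so carry a positive flow of $n$. Hence $|n-\pi|\le|n|-|\pi|/2$. Finally, $|\alpha(\pi)|\le4b^2\le\rho N\min(|\pi|,N)$. Thus $\pi$ is removable, a contradiction.

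\smallskip
\noindent\textsc{Step 2.} \emph{Each level $0\le k<j$ has exactly one long contour.}

By Step 1, a long contour $\gamma$ of level $k$ lies in a collar of width $o(N)$ around the convex curve $\ell\,\partial A_k$. So $h_\gamma$ vanishes outside the collar and is constant on the region that the collar encloses. By \eqref{long} this constant is $\pm1$. Hence $\gamma$ winds around the collar, and
\[
d_{\rm Hausdorff}(\gamma,\ell\,\partial A_k)=o(N),\qquad\alpha(\gamma)=\pm\ell^2|A_k|+o(N^2).
\]
Two such contours with opposite signs would together form a removable flow. So all have the same sign.

The signed areas of all level $k$ contours of $\tilde h$ add up to $|\tilde H_k|=\ell^2|A_k|+o(N^2)$. The short ones contribute at most $KN\log N$. Therefore there is exactly one long contour $\gamma_k$, and its sign is plus.

\smallskip
\noindent\textsc{Step 3.} \emph{The contours are nested.}

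The contour $\gamma_{k+1}$ lies in one connected component of $H_k$. The outer boundary of this component has diameter greater than $\rho N$. It is thus part of a long contour of level $k$, which must be $\gamma_k$. So $\gamma_{k+1}\subset\operatorname{Int}\gamma_k$. This proves the first assertion of the theorem.

\subsection{The thresholds}
We have $a_c=4S_{cr}/R^2$, so the two fitting conditions read $a_c\le\omega$ and $a_c\le\omega/4$. Under $\delta=pR^2t/4$, the values $t_1$ and $\frac32\omega$ correspond to $\delta^1$ and $\delta_R$. Let $\delta^2$ and $\delta^3$ correspond to $t_2$ and $t_1+2\omega$. Note that $t\ell^2=(1+o(1))\,\delta N^2/p$.

The three regimes now follow from Lemma~\ref{lem:trans}. Its strict inequality passes to the contours for small $\epsilon$, because the minimizers form a compact set.

If $a_c\le\omega/4$, then \eqref{omega} gives $t_2\le4+\frac38\omega<\frac32\omega$. For $t<\frac32\omega$, a plaquette has area at least $\omega>\frac23t$, which gives \eqref{twothirds} in the remaining cases. In the same range two plaquettes are impossible, since $a<t<2\omega$. So the second layer is a Wulff shape, and Lemma~\ref{lem:trans} gives \eqref{second}. The proof of Theorem~\ref{thm:main} is complete.\qed

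\section{Conclusions}

Two properties of the weight $q^{|k|}$ replaced the perturbative analysis. The logarithm of its Fourier transform has positive non-constant harmonics, which decouples the blocks and removes the walls. Its own logarithm is concave, which separates the level lines inside a block. Large $\beta$ was needed only for the Peierls estimates and the elementary bounds on $\tau$.

The first assertion of Theorem~\ref{thm:main} covers any number of monolayers, including those pressed against each other. The detailed sequence of later transitions is worked out in \cite{IS2}. Our compactness argument gives no rate for the Hausdorff distance, and it says nothing about the fluctuations of the contours. Nor does the method apply as it stands to the three-dimensional Ising interface, which is not a height function.

\end{document}
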